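# A short proof of Weissauer's theorem on exceptional poles for GSp(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weissauer determined the exceptional part of Piatetski-Shapiro's local spinor $L$-factor for every irreducible representation of $\mathrm{GSp}(4)$ with a split Bessel model. We give a short proof. A Fourier transform in two variables writes the zeta integral as an average of products of two Tate integrals and one Hecke integral for $\mathrm{GL}(2)$. The exceptional pole then comes from the functional equation for $\mathrm{GL}(2)$. The same method classifies the $H$-periods and gives the regular and subregular factors of the representations concerned.

## 1. Introduction

### 1.1. Definitions

Let $k$ be a nonarchimedean local field of characteristic $\ne2$, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$, residue field of order $q$ and absolute value $\nu=|\cdot|$. Fix a nontrivial additive character $\psi$ and the self-dual measure $dt$. Put $d^\times t=dt/|t|$ and $R=\mathbb C[q^s,q^{-s}]$. The symbol $\doteq$ means equality up to a unit of $R$. The group $\mathrm{GL}_2(k)$ acts on functions of a row vector by $(g\phi)(x)=\phi(xg)$. Put $e=(0,1)$.

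Let $G=\mathrm{GSp}_4(k)$, defined by the form $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$, with similitude character $\lambda$. We write $\rho\Pi=(\rho\circ\lambda)\otimes\Pi$ for twists. Let
$$H=\{(h_1,h_2)\in \mathrm{GL}_2(k)^2:\det h_1=\det h_2\}\subset G,$$
where $h_1$ acts on the coordinates $1,3$ and $h_2$ on the coordinates $2,4$. Every element of the Siegel parabolic $P$ is uniquely a product $n(X)a(t)m(A)$, with $X$ symmetric and
$$n(X)=\begin{pmatrix}1_2&X\\0&1_2\end{pmatrix},\qquad a(t)=\begin{pmatrix}t1_2&0\\0&1_2\end{pmatrix},\qquad m(A)=\begin{pmatrix}A&0\\0&\det A\cdot{}^tA^{-1}\end{pmatrix}.$$
Put $N=\{n(X)\}$, $N_H=N\cap H$ and $K=\mathrm{SL}_2(\mathfrak o)^2\subset H$.

A *split Bessel functional* on an irreducible smooth representation $\Pi$, with character $(\rho_1,\rho_2)$, is a functional $B\neq0$ such that
$$B\big(n(X)\,m(\mathrm{diag}(t_1,t_2))v\big)=\psi(X_{12})\rho_1(t_1)\rho_2(t_2)B(v).$$
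For $v\in\Pi$ and $\phi_1,\phi_2\in C_c^\infty(k^2)$ put
$$Z(s,v,\phi_1,\phi_2)=\int_{N_H\backslash H}B(hv)\,\phi_1(eh_1)\phi_2(eh_2)\,|\lambda(h)|^{s+1/2}\,dh,$$
$$\zeta(s,v)=\int_{k^\times}B(a(t)v)\,|t|^{s-3/2}\,d^\times t .$$
These integrals converge for large $\operatorname{Re}s$ and are rational in $q^{-s}$. They define three Euler factors as generators of fractional ideals of $R$ (see [PS], [RW2, §1.1], [Lo, §4]):

- $L$ generates the ideal spanned by all the $Z$;
- $L_{\rm reg}$ generates the ideal spanned by the $Z$ with $\phi_1(0)\phi_2(0)=0$;
- $L_{\rm Kir}$ generates the ideal spanned by the $\zeta$. It is called $L(\mu\otimes M,s)$ in [W].

One has $R\subset L_{\rm Kir}R\subset L_{\rm reg}R\subset LR$. The *exceptional* and *subregular* factors are $L_{\rm ex}=L/L_{\rm reg}$ and $L_{\rm sreg}=L_{\rm reg}/L_{\rm Kir}$.

### 1.2. The theorems

Table 1 uses the notation of [ST] and [RS07]. The character $\sigma$ is arbitrary, $\xi$ is a nontrivial quadratic character, and $\chi$ satisfies $\chi^2\ne\nu^{\pm1}$ and $\chi\neq\nu^{\pm3/2}$. In each row $\pi$ is a representation of $\mathrm{PGL}_2(k)$. It is irreducible and generic except in type VId, where it has submodule $\mathrm{St}$ and quotient $\mathbf 1$.

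**Table 1.**

| Type | $\Pi$ | $\rho$ | $\pi$ | $L(s,\pi\otimes\rho)$ |
|---|---|---|---|---|
| IIb | $\chi\mathbf 1_{\mathrm{GL}(2)}\rtimes\sigma$ | $\chi\sigma$ | $\chi\times\chi^{-1}$ | $L(s,\sigma)L(s,\chi^2\sigma)$ |
| Vb | $L(\nu^{1/2}\xi\mathrm{St},\nu^{-1/2}\sigma)$ | $\sigma$ | $\xi\mathrm{St}$ | $L(s+\frac12,\xi\sigma)$ |
| Vc | $L(\nu^{1/2}\xi\mathrm{St},\nu^{-1/2}\xi\sigma)$ | $\xi\sigma$ | $\xi\mathrm{St}$ | $L(s+\frac12,\sigma)$ |
| VIc | $L(\nu^{1/2}\mathrm{St},\nu^{-1/2}\sigma)$ | $\sigma$ | $\mathrm{St}$ | $L(s+\frac12,\sigma)$ |
| VId | $L(\nu,1\rtimes\nu^{-1/2}\sigma)$ | $\sigma$ | $\nu^{1/2}\times\nu^{-1/2}$ | $L(s+\frac12,\sigma)L(s-\frac12,\sigma)$ |
| XIb | $L(\nu^{1/2}\pi,\nu^{-1/2}\sigma)$ | $\sigma$ | supercuspidal | $1$ |

**Theorem A.** *Let $\Pi$ be irreducible and let $\rho$ be a character of $k^\times$. Then $\operatorname{Hom}_H(\Pi,\rho\circ\lambda)$ has dimension at most one. It is nonzero if and only if $\Pi=\rho\circ\lambda$ or $(\Pi,\rho)$ occurs in Table 1. In that case $\Pi$ determines $\rho$.*

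**Theorem B.** *If $\Pi$ does not occur in Table 1, then $L_{\rm ex}=1$ for every split Bessel model of $\Pi$. If $\Pi$ occurs in Table 1, then it has exactly one split Bessel model, whose character is $(\rho,\rho)$, and*
$$L_{\rm ex}=L(s+\tfrac12,\rho),\qquad L_{\rm reg}=L(s-\tfrac12,\rho)\,L(s,\pi\otimes\rho).$$
*Moreover $L_{\rm sreg}=L(s+\frac12,\rho)$ in types VIc and VId, and $L_{\rm sreg}=1$ in the other four types.*

### 1.3. Earlier work and what is new

Theorem A and the determination of $L_{\rm ex}$ are due to Weissauer [W, Theorems 1.1 and 7.3]. The values of $L_{\rm Kir}$ and $L_{\rm sreg}$, which form the other two columns of [W, Table 1], are due to Rösner and Weissauer [RW1], [RW2]. Piatetski-Shapiro [PS] had shown that an exceptional pole produces an $H$-period. Okazaki [Ok] computed $L$ for local Saito–Kurokawa lifts in characteristic zero, using paramodular newforms. Periods of this kind can also be studied through the theta correspondence; see [Lu].

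To my knowledge, [W] contains the only previous proof of the full statement. It uses the theory of Bessel modules from [RW1], the subregular factors from [RW2], and paramodular newforms and oldforms. It then computes extension groups, constructs companion functionals, and analyses a central specialisation and its first-order deformation.

**What is new here is the proof**, which uses none of these tools. Its main step is the factorisation (7), obtained by interchanging two variables in an integral. This handles all six types at once and yields all three columns of [W, Table 1]. Beyond the definitions above and basic representation theory, the inputs are the Sally–Tadić classification with its Jacquet modules and the local theories of Tate and Jacquet–Langlands.

Two ideas have antecedents. The Fourier transform in §3 is an explicit form of the mirabolic theory of Gelfand–Kazhdan and Bernstein–Zelevinsky [BZ], from which Weissauer obtains the same necessary condition for a period [W, §2]. Using a functional equation to pass from a period to an exceptional pole goes back to work on Asai $L$-functions [AKT], [Ma].

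## 2. Quoted results

### 2.1. Jacquet modules

Write $\epsilon\boxtimes\tau$ for the representation $a(t)m(A)\mapsto\epsilon(t)\tau(A)$. If $\tau$ has trivial central character, this is $\epsilon\tau\otimes\epsilon^{-1}$ in the notation of [RS07]. The modulus character of $P$ is $|t|^3$.

Let $r(\Pi)$ be the normalised Jacquet module along $P$. The characters $\epsilon$ in its constituents are the *exponents* of $\Pi$. Call an irreducible $\Pi$ a *candidate* if $r(\Pi)$ has a constituent $\nu^{-1/2}\boxtimes\tau$ with $\tau$ a generic representation of $\mathrm{PGL}_2(k)$.

The following facts belong to the classification of Sally and Tadić [ST]. They are tabulated in [RS07, §2.2 and Tables A.1, A.3].

**(J1)** The candidates are the representations in Table 1 with $\rho=1$, together with the representation $L(\nu^2,\nu^{-1}\mathrm{St}_{\mathrm{GSp}(2)})$ of type IVb. For the latter put $\pi=\nu^{3/2}\times\nu^{-3/2}$. All candidates are non-generic. Up to semisimplification, $r(\Pi)$ is the sum of $\nu^{-1/2}\boxtimes\pi$ and the following term.

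| IIb | Vb, Vc | VIc | VId | XIb | IVb |
|---|---|---|---|---|---|
| $\chi\boxtimes\mathbf 1+\chi^{-1}\boxtimes\mathbf 1$ | $\nu^{1/2}\xi\boxtimes\mathbf 1$ | $0$ | $\nu^{-1/2}\boxtimes\mathbf 1$ | $0$ | $\nu^{3/2}\boxtimes\mathbf 1$ |

(By cuspidal support, only the groups II, IV, V, VI and XI of Table A.3 need to be inspected.) In particular, for a candidate $\Pi$, the module $r(\Pi)$ has exactly one generic constituent, and neither $\nu^{1/2}$ nor $\nu^{-3/2}$ is an exponent.

**(J2)** Let $\Pi$ be a candidate not of type IVb. Put $\tau=\mathbf 1$ in type VId and $\tau=\pi$ otherwise. Then the normalised induced representation $\operatorname{Ind}_P^G(\nu^{1/2}\boxtimes\tau)$ has length two. One constituent is $\Pi$, and the other has type IIa, Va, VIa, VIb or XIa. The candidate of type VId is spherical.

### 2.2. Hecke integrals

Let $\pi$ be as in (J1), and let $\mathcal W(\pi)$ be its Whittaker model for $\psi^{-1}$. For $W\in\mathcal W(\pi)$, the function $W(\mathrm{diag}(t,1))$ has at most polynomial growth as $t\to0$. The integrals
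$$\Psi(s,W)=\int_{k^\times}W(\mathrm{diag}(t,1))\,\rho(t)|t|^{s-1/2}\,d^\times t$$
span $L(s,\pi\otimes\rho)R$. For $\rho=1$ and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ they satisfy
$$\frac{\Psi(1-s,wW)}{L(1-s,\pi)}\doteq\frac{\Psi(s,W)}{L(s,\pi)}.\tag{FE}$$
See [JL, Theorem 2.18 and §3]. The computation in [JL, §3] expresses $\Psi$ through products of two Tate integrals, and applies also to the reducible representation $\nu^{1/2}\times\nu^{-1/2}$.

## 3. The Fourier transform of a period

*In §§3 and 4, $\Pi$ is irreducible of dimension $>1$, and $\ell$ is a nonzero $H$-invariant functional on $\Pi$.* The centre of $G$ lies in $H$, so it acts trivially.

For a column vector $z\in k^2$ and $g\in\mathrm{GL}_2(k)$ put
$$u(z)=\begin{pmatrix}1&-z_2&0&z_1\\0&1&z_1&0\\0&0&1&0\\0&0&z_2&1\end{pmatrix},\qquad \iota(g)=(\mathrm{diag}(\det g,1),\,g)\in H .$$
Let $C=\{n(\mathrm{diag}(b,0)):b\in k\}\subset H$. The group $U=C\cdot u(k^2)$ is the unipotent radical of the Klingen parabolic, and $C$ is its centre. We have $u(z)u(z')\in C\,u(z+z')$ and $\iota(g)u(z)\iota(g)^{-1}=u(gz)$.

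For $v\in\Pi$ let $F_v$ be the Fourier transform of $z\mapsto\ell(u(z)v)$. It is the distribution on row vectors characterised by
$$\ell(u(z)v)=\int_{k^2}F_v(x)\psi(xz)\,dx.\tag{1}$$
Since $\ell$ is $H$-invariant,
$$F_{cv}=F_v\quad(c\in C),\qquad F_{u(z)v}(x)=\psi(xz)F_v(x),\qquad F_{\iota(g)v}(x)=|\det g|\,F_v(xg).\tag{2}$$
The vector $v$ is fixed by $u(z)$ for small $z$, so $F_v$ has compact support. Also $F_v$ is invariant under a compact open subgroup of $\mathrm{GL}_2(k)$, whose orbits in $k^2\setminus\{0\}$ are open. Hence *away from $0$ the distribution $F_v$ is a locally constant function*. We may therefore define
$$D(v)=F_v(e),\qquad W_v(A)=D(m(A)v),\qquad B(v)=\int_kF_v(1,y)\,dy .$$
Their transformation laws follow from (2) and the identities
$$\begin{gathered}
n\begin{pmatrix}0&b\\b&0\end{pmatrix}=u\binom b0,\qquad
m\begin{pmatrix}1&b\\0&1\end{pmatrix}=u\binom0{-b},\qquad
n\begin{pmatrix}0&0\\0&b\end{pmatrix}=\iota\begin{pmatrix}1&b\\0&1\end{pmatrix},\\
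a(t)=\iota(\mathrm{diag}(t,1)),\qquad m(\mathrm{diag}(t,1))=\iota(\mathrm{diag}(1,t)).
\end{gathered}\tag{3}$$
In particular, for $n\in N$,
$$D\Big(n\,a(t)\,m\begin{pmatrix}1&b\\0&1\end{pmatrix}v\Big)=|t|\,\psi(-b)D(v),\qquad W_v(\mathrm{diag}(t,1))=|t|\,F_v(te).\tag{4}$$

**Lemma 1.** *$\Pi$ is a candidate, $\ell$ is unique up to a scalar, and $\{W_v:v\in\Pi\}=\mathcal W(\pi)$.*

*Proof.* Suppose $D=0$. By (2), every $F_v$ is supported at $0$. By (1), $\ell$ is then invariant under $U$. But $H$ and $U$ generate $G$: the group $H$ contains the diagonal torus and the long root subgroups, and the four short root subgroups are $H$-conjugate. So $\Pi$ is trivial, a contradiction. Thus $D\ne0$.

By (4), $\mathcal W=\{W_v\}$ is a nonzero space of Whittaker functions on $\mathrm{PGL}_2(k)$, and $\nu^{-1/2}\boxtimes\mathcal W$ is a quotient of $r(\Pi)$. Every irreducible submodule of $\mathcal W$ is generic. Hence $\Pi$ is a candidate.

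Since $r(\Pi)$ has exactly one generic constituent, $D$ spans the Whittaker functionals on $\Pi_N$. The linear map $\ell\mapsto D$ is injective by the first paragraph, so $\ell$ is unique up to a scalar.

Outside type VId, the only constituent of $r(\Pi)$ with exponent $\nu^{-1/2}$ is $\nu^{-1/2}\boxtimes\pi$. So $\mathcal W=\mathcal W(\pi)$.

In type VId, the Iwasawa decomposition shows that $\Pi$ is spanned by the $P$-translates of a spherical vector $v_0$. So $W_{v_0}$ generates $\mathcal W$. By (J1), $\mathcal W$ contains $\mathrm{St}$, and $\mathcal W/\mathrm{St}$ has only trivial constituents. This quotient is a trivial module, since $\mathrm{PGL}_2(k)$ has finite abelianisation. As $\mathrm{St}$ has no spherical vector, $W_{v_0}$ is a Hecke eigenfunction with the eigenvalues of $\mathbf 1$. Up to a scalar it is therefore the spherical Whittaker function of $\pi=\nu^{1/2}\times\nu^{-1/2}$, which generates $\mathcal W(\pi)$. ∎

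The existence and uniqueness of split Bessel models for candidates is known [RS16]. We include a direct proof.

**Lemma 2.** *$B$ is a split Bessel functional with character $(1,1)$. Every split Bessel functional on $\Pi$, with any character, is a multiple of $B$.*

*Proof.* Put $f_v(y)=F_v(1,y)$, an element of $C_c^\infty(k)$. By (2) and (3),
$$f_{n(X)v}(y)=\psi(X_{12})f_v(y+X_{22}),\qquad f_{m(\mathrm{diag}(t,1))v}(y)=|t|f_v(ty).$$
So $B(v)=\int f_v$ has the required transformation law.

We use a standard fact [BZ]: a vector in a smooth representation of the group $k$ is zero if its image in the twisted coinvariants is zero for every character of $k$.

Let $\Pi_x$ denote the coinvariants of $\Pi$ for the character $c\,u(z)\mapsto\psi(xz)$ of $U$. The group $\{n(\mathrm{diag}(0,b))\}$ acts on $\Pi_e$. Its coinvariants for nontrivial characters vanish because $\Pi$ is not generic, so it acts trivially. Thus $\Pi_e$ is the space of Whittaker coinvariants of $\Pi_N$, and $D$ identifies it with $\mathbb C$. Conjugating by $\iota(\mathrm{GL}_2(k))$, we see that $v\mapsto F_v(x)$ identifies $\Pi_x$ with $\mathbb C$ for every $x\ne0$.

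Let $V$ be the coinvariants of $\Pi$ for the character $\psi(X_{12})$ of $\{n(X):X_{22}=0\}$. The twisted coinvariants of $V$ under $\{u\binom0b\}$ are the spaces $\Pi_{(1,y)}$. Hence $v\mapsto f_v$ embeds $V$ in $C_c^\infty(k)$. The image is nonzero and stable under translations and under multiplication by additive characters, so it is all of $C_c^\infty(k)$. In particular $B\ne0$. Any split Bessel functional factors through $V\cong C_c^\infty(k)$ and is translation invariant, so it is a multiple of $B$. ∎

## 4. Factorisation of the zeta integral

Fix a character $\rho$. Then $B$ is also a split Bessel functional on $\rho\Pi$, with character $(\rho,\rho)$. In this section $Z$ and $\zeta$ are the integrals for $\rho\Pi$, while $gv$ still means $\Pi(g)v$. Put $\mu=\rho\nu^s$ and
$$T^+(f)=\int_{k^\times}f(te)\,\mu(t)|t|^{1/2}\,d^\times t,\qquad T^-(f)=\int_{k^2}f(x)\,\mu(x_1)|x_1|^{-3/2}\,dx .$$
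For $f\in C_c^\infty(k^2)$ these are Tate integrals. Hence $T^\pm(f)\in L(s\pm\frac12,\rho)R$, and $T^+(f)\in R$ if $f(0)=0$.

We also apply $T^\pm$ to the function $F_v$ on $k^2\setminus\{0\}$. It has bounded support, and by (2) and (4) at most polynomial growth at $0$. So all integrals below converge absolutely for large $\operatorname{Re}s$. From $B(a(t)v)=|t|\int F_v(t,y)\,dy$ and from (4) we get
$$T^-(F_v)=\zeta(s,v),\qquad T^+(F_v)=\Psi(s,W_v).\tag{5}$$

Normalise the Haar measure on $\mathrm{SL}_2(\mathfrak o)$ so that polar coordinates $y=te\kappa$ on $k^2$ give $dy=|t|^2\,d^\times t\,d\kappa$.

**Proposition 3.** *Write $\kappa=(\kappa_1,\kappa_2)\in K$. For a suitable normalisation of $dh$,*
$$Z(s,v,\phi_1,\phi_2)=\int_K T^+(\kappa_1\phi_1)\,\zeta(s,\kappa v)\,T^+(\kappa_2\phi_2)\,d\kappa,\tag{6}$$
$$Z(s,v,\phi_1,\phi_2)=\rho(-1)\int_K T^+(\kappa_1\phi_1)\,\Psi(s,W_{\kappa v})\,T^-(\kappa_2\phi_2)\,d\kappa.\tag{7}$$

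*Proof.* Use the Iwasawa decomposition $h=a(t)\,m(\mathrm{diag}(t_1,t_2))\,\kappa$, for which $dh=|t|^{-2}d^\times t\,d^\times t_1\,d^\times t_2\,d\kappa$. Here $eh_1=t_2e\kappa_1$, $eh_2=t_1e\kappa_2$ and $\lambda(h)=tt_1t_2$. This gives (6).

For two functions $f$ and $\phi$, the substitutions $y=te\kappa_2$ and $x\mapsto x\kappa_2$ give
$$\iint f(x)\,\phi(y)\,(\mu\nu^{-3/2})(x_1y_2-x_2y_1)\,dx\,dy=\int_{\mathrm{SL}_2(\mathfrak o)}T^-(\kappa_2f)\,T^+(\kappa_2\phi)\,d\kappa_2.\tag{8}$$
Interchanging $f$ and $\phi$ multiplies the left side by $\rho(-1)$, hence also the right side. Apply this with $f=F_{(\kappa_1,1)v}$ and $\phi=\phi_2$. By (2) we have $\kappa_2f=F_{\kappa v}$. So by (5), the interchange turns (6) into (7). ∎

**Lemma 4.** *For every $v$ there are $\phi_1,\phi_2$ with $\phi_1(0)=0$ and $\int\phi_2=0$ such that*
$$Z(s,v,\phi_1,\phi_2)\doteq\frac{L(s-\frac12,\rho)}{L(\frac32-s,\rho^{-1})}\,\Psi(s,W_v).\tag{9}$$

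*Proof.* The Fourier transform $\hat\phi(x)=\int\phi(y)\psi(x_1y_2-x_2y_1)\,dy$ commutes with $\mathrm{SL}_2(k)$. It satisfies $\int\hat\phi(x_1,x_2)\,dx_2=\int\phi(te)\psi(x_1t)\,dt$. So Tate's functional equation [Ta] gives
$$T^-(\hat\phi)=\gamma\int_{k^\times}\phi(te)\,\mu(t)^{-1}|t|^{3/2}\,d^\times t,\qquad \gamma\doteq\frac{L(s-\frac12,\rho)}{L(\frac32-s,\rho^{-1})}.$$

Choose $j\ge1$ such that $\rho$ is trivial on $1+\mathfrak p^j$ and $v$ is fixed by the principal congruence subgroup of level $\mathfrak p^j$ in $K$. Let $\phi_1$ be the characteristic function of $e+(\mathfrak p^j\times\mathfrak p^j)$, and let $\phi_2=\hat\phi_1$. Then $\int\phi_2=\phi_1(0)=0$.

Write $e\kappa_i=(c_i,d_i)$. The integrand of (7) vanishes unless $c_1,c_2\in\mathfrak p^j$. In that case $\kappa v=n\,a(d_1d_2)^{-1}m(\mathrm{diag}(d_2,d_1))\,v$ for some $n\in N_H$. With $c=\operatorname{vol}(1+\mathfrak p^j)$, the three factors of the integrand are then
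$$c\,\rho(d_1)^{-1},\qquad \rho(d_1/d_2)\,\Psi(s,W_v),\qquad c\,\gamma\,\rho(d_2).$$
Their product is $c^2\gamma\,\Psi(s,W_v)$, which proves (9). ∎

**Lemma 5.** *Every $\zeta(s,v)$ is holomorphic at the points where $\rho\nu^s$ equals $\nu^{3/2}$ or $\nu^{-1/2}$. If $\rho=1$, then $\zeta(\frac32,v)=\ell(v)$.*

*Proof.* The kernel of $\Pi\to\Pi_N$ is spanned by the vectors $nv-v$ with $n\in N_H$ and the vectors $v'=u\binom b0v-v$. Both $\zeta$ and $\ell$ kill those of the first kind. For those of the second kind, $F_{v'}=(\psi(bx_1)-1)F_v$ lies in $C_c^\infty(k^2)$ and vanishes near the line $x_1=0$. By (5), $\zeta(s,v')$ is entire. If $\rho=1$, then (5) and (1) give $\zeta(\frac32,v')=\int F_{v'}=\ell(v')$.

Next, $\zeta(s,a(t)v)=\mu(t)^{-1}|t|^{3/2}\zeta(s,v)$. If the family $\zeta(s,\cdot)$ has a pole at $s_0$, its leading Laurent coefficient is a nonzero functional on $\Pi_N$. So $(\rho\nu^{s_0})^{-1}$ is an exponent. By (J1), $\nu^{-3/2}$ and $\nu^{1/2}$ are not exponents, which proves the first claim.

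For $\rho=1$, the difference $\zeta(\frac32,\cdot)-\ell$ is a functional on $\Pi_N$ invariant under all $a(t)$. It vanishes because $\nu^{-3/2}$ is not an exponent. ∎

## 5. Proof of Theorem A

The one-dimensional case is clear, since $\lambda(H)=k^\times$. Let $\dim\Pi>1$. After a twist we may assume $\rho=1$. By Lemma 1, only candidates have $H$-invariant functionals, and these are unique up to scalars.

**Type IVb has no invariant functional.** Suppose it has one, and apply §4. Here $L(s,\pi)=L(s+\frac32,1)L(s-\frac32,1)$, so we can choose $v$ such that $\Psi(s,W_v)$ has a pole at $s=\frac32$. Take $\phi_1,\phi_2$ as in Lemma 4. By (9), $Z(s,v,\phi_1,\phi_2)$ does not vanish at $s=\frac32$. But (6), Lemma 5 and polar coordinates give
$$Z(\tfrac32,v,\phi_1,\phi_2)=\ell(v)\int\phi_1\int\phi_2=0,$$
a contradiction.

**Every other candidate has one.** This is the standard closed-orbit construction. Let $\tau$ be as in (J2). It carries a nonzero functional $\beta$ invariant under the diagonal torus. For $\tau=\mathbf 1$ this is obvious, and for generic $\tau$ we take the value of $\Psi(s,\cdot)/L(s,\tau)$ at $s=\frac12$.

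A function $f\in I=\operatorname{Ind}_P^G(\nu^{1/2}\boxtimes\tau)$ satisfies $f(n\,a(t)m(A)g)=|t|^2\tau(A)f(g)$. So $h\mapsto\beta(f(h))$ transforms on the left by $|t|^2$, the modulus character of the Borel subgroup $H\cap P$ of $H$. Therefore
$$f\longmapsto\int_K\beta(f(\kappa))\,d\kappa$$
is $H$-invariant. To see that it is nonzero, let $K'$ be a small principal congruence subgroup of $G$. Take a $K'$-fixed $f$ supported on $PK'$ with $\beta(f(1))\neq0$. The integrand equals $\beta(f(1))$ on $K\cap PK'=(K\cap P)(K\cap K')$ and vanishes elsewhere.

Hence one of the two constituents of $I$ has a nonzero invariant functional. By Lemma 1 it is a candidate, so by (J1) and (J2) it is $\Pi$.

Finally, if $\Pi$ is a candidate, the unique generic constituent of $r(\rho\Pi)$ has exponent $\rho\nu^{-1/2}$. So $\rho\Pi$ determines $\rho$. ∎

## 6. Proof of Theorem B

**Step 1. Representations outside Table 1.** This is Piatetski-Shapiro's argument. Suppose $L_{\rm ex}$ has a pole at $s_0$. The value of $Z/L$ at $s_0$ is a nonzero trilinear form in $(v,\phi_1,\phi_2)$ which vanishes when $\phi_1(0)\phi_2(0)=0$. So it equals $\ell(v)\phi_1(0)\phi_2(0)$ for some $\ell\ne0$. Since
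$$Z(s,hv,h_1\phi_1,h_2\phi_2)=|\lambda(h)|^{-s-1/2}Z(s,v,\phi_1,\phi_2),$$
we have $\ell\in\operatorname{Hom}_H(\Pi,\nu^{-s_0-1/2}\circ\lambda)$. A representation with a Bessel model is not one-dimensional. By Theorem A, $\Pi$ occurs in Table 1.

From now on consider a representation in Table 1. Write it as $\rho\Pi$, where $\Pi$ has an $H$-invariant functional $\ell\neq0$ by Theorem A. Lemma 2 gives the assertion about Bessel models. Abbreviate
$$L^\pm=L(s\pm\tfrac12,\rho),\qquad L^\pi=L(s,\pi\otimes\rho).$$
Table 1 shows that $L(s,\pi)$ is finite at $s=\frac32$. It has a pole at $s=-\frac12$ exactly in types VIc and VId.

Put $\theta=\mathrm{diag}(w,w)=-a(-1)m(w)$. Conjugation by $\theta$ interchanges the two factors of $H$, and $W_{\theta v}=wW_v$ by (4).

**Step 2. The regular factor.** By (7), every $Z(s,v,\phi_1,\phi_2)$ lies in $L^+L^\pi L^-R$. If $\phi_1(0)=0$, it lies in $L^\pi L^-R$. The same holds if $\phi_2(0)=0$: Lemma 2 gives $B\circ\theta=\pm B$, so $Z(s,v,\phi_1,\phi_2)=\pm Z(s,\theta v,\phi_2,\phi_1)$.

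Thus $L_{\rm reg}/(L^\pi L^-)$ lies in $R$. The ideal it generates contains $1/(L^\pi L^-)$, because $1\in L_{\rm reg}R$. By Lemmas 1 and 4 it also contains $1/L(\frac32-s,\rho^{-1})$. These two elements have no common zero. Indeed, at a zero of the second we have $\rho\nu^s=\nu^{3/2}$, and there $L^\pi L^-=L(\frac32,\pi)L(1,1)$ is finite. So the ideal is $R$. We conclude that
$$L_{\rm reg}=L^\pi L^-\qquad\text{and}\qquad L_{\rm ex}\in\{1,L^+\}.$$

**Step 3. The exceptional pole.** If $\rho$ is ramified, then $L^+=1$ and there is nothing to prove. Otherwise we shift $s$ and assume $\rho=1$. Let $\phi_0$ be the characteristic function of $\mathfrak o^2$. For every $K$-fixed vector $v$, formulas (6) and (7) read
$$Z(s,v,\phi_0,\phi_0)\doteq (L^+)^2\,\zeta(s,v)\doteq L^+L^-\,\Psi(s,W_v).\tag{10}$$

By averaging over $K\subset H$, choose a $K$-fixed $v$ with $\ell(v)\ne0$. Then $\zeta(\frac32,v)\neq0$ by Lemma 5. By (10), $\Psi(s,W_v)/L(s,\pi)$ is nonzero at $s=\frac32$. By (FE), $\Psi(s,W_{\theta v})/L(s,\pi)$ is nonzero at $s=-\frac12$. The vector $\theta v$ is also $K$-fixed, so (10) and Step 2 give
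$$\frac{Z(s,\theta v,\phi_0,\phi_0)}{L_{\rm reg}}\doteq L^+\cdot\frac{\Psi(s,W_{\theta v})}{L(s,\pi)} .$$
The right side has a pole at $s=-\frac12$. Hence $L_{\rm ex}=L^+$.

**Step 4. The subregular factor.** By (6), $L_{\rm reg}\in L^+L_{\rm Kir}R$, so $L_{\rm sreg}\in\{1,L^+\}$. As in Step 3, we may assume $\rho=1$. By Lemma 5, $L_{\rm Kir}$ is finite at $s=-\frac12$. So $L_{\rm sreg}=L^+$ exactly when $L_{\rm reg}=L(s,\pi)L(s-\frac12,1)$ has a pole there, that is, in types VIc and VId. ∎
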